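\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\fk}{\mathfrak k}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fz}{\mathfrak z}
\newcommand{\Oi}{\mathcal O(k^{-\infty})}
\newcommand{\JS}{\operatorname{JointSpec}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\step}[2]{\paragraph{Step #1 (\emph{#2}).}}

\title{\bf Isospectrality for quantum multiplicity free systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

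\begin{document}
\maketitle

\begin{abstract}
We extend the joint spectral theorem and the isospectral theorem of Charles, Pelayo and V\~u Ng\d{o}c from tori to all compact connected Lie groups, with no K\"ahler assumption. The joint spectrum of a quantum multiplicity free system is, modulo $\Oi$, a smooth deformation of the points of a lattice in the momentum polytope, uniformly up to the boundary and the walls of the Weyl chamber. The spectrum of the Casimir operators modulo $o(1/k)$ determines the classical system. So does the spectrum of any commuting self-adjoint quantization of a Gelfand--Cetlin system. Counterexamples show that the accuracy $o(1/k)$ is optimal, that commutativity of the quantized Casimirs is not enough by itself, and that isospectrality fails in complexity one.
\end{abstract}

\section{Introduction}

This paper solves the direct and inverse semiclassical spectral problems for \emph{multiplicity free} actions of a compact connected Lie group $K$. These are the Hamiltonian actions whose reduced spaces are points, and they are integrable in the non-commutative sense. They include toric manifolds, coadjoint orbits and smooth projective spherical varieties. Some of them have no invariant K\"ahler structure \cite{Wo}.

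For a torus, both problems were solved by Charles, Pelayo and V\~u Ng\d{o}c \cite{CPV}. Their proof rests on Delzant's global K\"ahler model, in which the eigenfunctions are monomials, and on the fact that the momentum polytope determines the manifold. Neither is available for a general group.

\subsection*{Spectral theory of integrable systems}

Pelayo, Polterovich and V\~u Ng\d{o}c \cite{PPV} extended the toric inverse theorem to a broad class of quantizations. Le Floch and V\~u Ng\d{o}c \cite{LV} solved the inverse problem for simple semitoric systems, in dimension four. Guillemin, Uribe and Wang \cite{GUW} obtained expansions of toric eigenvalues at interior points of the polytope. These results concern abelian symmetry.

For non-abelian groups, Guillemin and Sternberg \cite{GS84} related multiplicity free actions to multiplicity free representations. Guillemin and Wang \cite{GW} recover potentials of Schr\"odinger operators from equivariant spectra, and Ioos, Kazhdan and Polterovich \cite{IKP} study the stability of almost representations of compact Lie algebras. We know of no earlier non-abelian version of the theorems of \cite{CPV}. On the classical side we rely on Knop's proof of Delzant's conjecture \cite{Kn11}, which uses a theorem of Losev \cite{Lo}.

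\subsection*{Joint spectrum}

Let $(M,\omega)$ be a compact connected symplectic $2n$-manifold with a Hamiltonian action of $K$, not necessarily effective, and momentum map $\mu:M\to\fk^*$. Fix a Cartan subalgebra $\ft$ and a closed chamber $\ft^*_+$. Let $m(y)\in\ft_+^*$ be the point on the coadjoint orbit of $\mu(y)$. We call $(M,\omega,\mu)$ \emph{multiplicity free} if the fibres of $m$ are $K$-orbits.

The image $\Delta=m(M)$ is a convex polytope. Write $\fa$ for its affine span and $\Delta^\circ$ for its relative interior. The points of $\Delta^\circ$ have a common stabilizer $K_\Delta$. The points of $\mu^{-1}(\Delta^\circ)$ have a common stabilizer $H\subset K_\Delta$, and $A=K_\Delta/H$ is a torus. Let $\Lambda\subset\ft^*$ be the weight lattice of $A$, where a weight $\lambda$ stands for the character $\exp\xi\mapsto e^{i\langle\lambda,\xi\rangle}$. It is a full lattice in the direction of $\fa$. For a symplectic toric manifold, $K=\R^n/\Z^n$ and $\Lambda=2\pi\Z^n$.

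Let $\cL$ be a prequantum bundle and $j$ any compatible almost complex structure, invariant or not. They define spaces $\cH_k$ and an algebra of Toeplitz operators (Section~\ref{s:pre}). For integrable $j$, $\cH_k=H^0(M,\cL^k)$. All statements concern large $k$. A \emph{quantum system} is a linear map $T$ from $\fk$ to Toeplitz operators such that $T(\xi)$ has principal symbol $\mu^\xi=\langle\mu,\xi\rangle$ and
\begin{equation}\label{e:rel}
ik\,[T(\xi),T(\eta)]=T([\xi,\eta]).
\end{equation}
Quantum systems always exist, and we do not assume them self-adjoint. For a torus they are the commuting families of \cite{CPV}.

\begin{theorem}[Joint spectrum]\label{t:spec}
Let $(M,\omega,\mu)$ be multiplicity free and let $T$ be a quantum system. There is $v\in\fa$, depending only on $(M,\omega,\mu,\cL)$, such that the following holds with
\[
\Delta_k=\Delta\cap(v+k^{-1}\Lambda).
\]
\begin{enumerate}
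\item[(i)] $\cH_k=\bigoplus_{\lambda\in\Delta_k}W_{k,\lambda}$, where the $W_{k,\lambda}$ are irreducible and pairwise inequivalent under $T$.
\item[(ii)] Let $P=(P_1,\dots,P_d)$ be Toeplitz operators commuting with $T$. Then $P$ acts on $W_{k,\lambda}$ by the scalars $g(\lambda;k)+\Oi$, uniformly in $\lambda\in\Delta_k$. Here $g(\cdot;k):\ft^*\to\C^d$ has a $C^\infty$ expansion $g_0+k^{-1}g_1+\cdots$, and $g_0\circ m$ is the principal symbol of $P$. In particular, for the Hausdorff distance $d_H$,
\[
\JS(P)=g(\Delta_k;k)+\Oi .
\]
\end{enumerate}
\end{theorem}

For a symplectic toric manifold we may take $P=T$ and any vertex for $v$. This is the Joint Spectral Theorem of \cite{CPV}.

\subsection*{Isospectrality}

Fix generators $p=(p_1,\dots,p_r)$ of the real invariant polynomials on $\fk^*$. The \emph{Casimir operators} of $T$, obtained by evaluating the symmetrized $p_i$ on $T$, commute with $T$ and have principal symbol $p\circ\mu$. An \emph{isomorphism} of Hamiltonian $K$-manifolds is an equivariant symplectomorphism preserving the momentum maps.

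\begin{theorem}[Isospectrality]\label{t:iso}
Let $T,T'$ be quantum systems on multiplicity free $K$-manifolds $M,M'$. Let $P,P'$ be Toeplitz operators commuting with $T,T'$ respectively, with principal symbols $p\circ\mu$ and $p\circ\mu'$. If
\[
d_H\bigl(\JS(P),\JS(P')\bigr)=o(1/k)
\]
along some sequence $k\to\infty$, then $(M,\omega,\mu)$ and $(M',\omega',\mu')$ are isomorphic.
\end{theorem}

The limit of the spectrum gives $\Delta$, and its structure at scale $1/k$ gives $\Lambda$. For toric manifolds $\Lambda$ is known beforehand, which is why the limit suffices in \cite{CPV}.

\subsection*{Liouville integrable systems}

The relations \eqref{e:rel} can be dispensed with if the Casimirs are completed to a Liouville integrable system. Let $F=(p\circ\mu,f):M\to\R^{r+d}$ have Poisson commuting components. Call $c\in F(M)$ \emph{good} if $F^{-1}(c)$ is connected and $dF$ has rank $n$ along it. Call $F$ a \emph{Liouville extension} if good values are dense in $F(M)$.

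\begin{theorem}[Isospectrality without quantum symmetry]\label{t:liou}
Let $F,F'$ be Liouville extensions, with values in $\R^{r+d}$, on multiplicity free $K$-manifolds $M,M'$. Quantize each of them by any commuting self-adjoint Toeplitz operators. If the joint spectra are at distance $o(1/k)$ along some sequence $k\to\infty$, then $(M,\omega,\mu)$ and $(M',\omega',\mu')$ are isomorphic.
\end{theorem}

If $F=\Psi\circ\mu$ and $F'=\Psi\circ\mu'$ for the same $\Psi$, the isomorphism matches $F$ with $F'$. The main example is the \emph{Gelfand--Cetlin system} of a multiplicity free manifold of a unitary group \cite{GS83}, where $\Psi$ lists the coefficients of the characteristic polynomials of the upper left corners of a matrix. Such systems may have degenerate singularities.

\subsection*{Optimality}

One would like Theorem~\ref{t:iso} to hold for all commuting operators with principal symbol $p\circ\mu$, as it does for tori. This is false, and so are two other natural strengthenings.

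\begin{theorem}[Counterexamples]\label{t:sharp}
\begin{enumerate}
\item[(i)] In Theorem~\ref{t:iso}, $o(1/k)$ cannot be replaced by $\cO(1/k)$, even for effective actions of $SO(3)$.
\item[(ii)] There are non-isomorphic effective multiplicity free $SO(3)^4$-manifolds carrying commuting self-adjoint Toeplitz operators, with principal symbols $p\circ\mu$ and $p\circ\mu'$, whose joint spectra are simple and equal for all large $k$.
\item[(iii)] There are non-isomorphic effective Hamiltonian circle actions on compact K\"ahler surfaces whose Kostant--Souriau operators have the same spectrum, with multiplicities, for all $k$.
\end{enumerate}
\end{theorem}

The core of the paper is Theorem~\ref{t:eig}, on the eigenvalues of invariant Toeplitz operators. In place of a global model, we adapt the almost complex structure to one orbit at a time and use invariant holomorphic differential operators near that orbit.

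\section{Model for a multiplicity free manifold}

We identify $\fk$ with $\fk^*$ by an invariant inner product. Our conventions are $df=\omega(X_f,\cdot)$, $\{f,h\}=\omega(X_f,X_h)$ and $X_{\mu^\xi}=\xi_M$, so that $\omega(\xi_M,\eta_M)=\langle\mu,[\xi,\eta]\rangle$. We extend $\xi_M$ and $\mu^\xi$ complex linearly in $\xi$. Let $\fb=\ft_\C\oplus\mathfrak n$ be the Borel subalgebra of positive roots. Elements of $\ft^*$ are regarded as forms on $\fb$ vanishing on $\mathfrak n$.

The facts on $\Delta$, $H$ and $\Lambda$ recalled above come from the principal cross-section theorem \cite{LMTW,Kn11}. So do the following: $\mu^{-1}(\Delta^\circ)$ is connected, $m^{-1}(\Delta^\circ)$ is dense, and
\begin{equation}\label{e:dim}
2n=\dim K/K_\Delta+2\dim A .
\end{equation}
We also use that a proper momentum map on a connected manifold has connected fibres \cite{LMTW}.

\begin{theorem}[Knop \cite{Kn11}]\label{t:knop}
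Two compact connected multiplicity free $K$-manifolds with the same $\Delta$ and the same $H$ (equivalently, the same $\Lambda$) are isomorphic.
\end{theorem}

\subsection*{The local model}

Fix $a\in\Delta$ and $x\in\mu^{-1}(a)$. Let $S=K_x\subset K_a$, and let $E$ be the symplectic slice at $x$. It is a unitary $S$-module with quadratic momentum map $\mu_E$. The submanifold $N=K\times\fk_a^*$ of $T^*K$ is symplectic near $K\times\{a\}$, and $K\times K_a$ acts on it. Put
\[
Z=\{(g,\eta,w)\in N\times E:\ (\eta-a)|_{\fs}=\mu_E(w)\}.
\]
The Marle--Guillemin--Sternberg theorem \cite{GSbook} identifies a neighbourhood $U$ of $Kx=m^{-1}(a)$ with an open set of the symplectic quotient
\[
Z/S=K\times_S(\fq\times E),\qquad \fq=\fk_a\cap\fs^\perp,
\]
with $\mu=\Ad^*_g\eta$. We take $U=m^{-1}(B)$ for a small ball $B$ centred at $a$. This set is connected.

Let $\sigma_1,\dots,\sigma_e$ generate the real $S$-invariant polynomials on $\fq\times E$. We view them as invariant functions on $U$, and as polynomials in $(\eta-a,w)$ on $N\times E$. By Schwarz's theorem \cite{Sc}, an invariant smooth function with compact support in $U$ is a smooth function of $\sigma=(\sigma_1,\dots,\sigma_e)$. The same holds with parameters, which can be added as a trivial representation.

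\begin{lemma}\label{l:kahler}
Near $K\times\{a\}$, $N$ has a $K\times K_a$-invariant compatible complex structure. Hence, by K\"ahler reduction \cite{GS82}, $U$ has a $K$-invariant one.
\end{lemma}

\begin{proof}
Let $R$ be the unipotent radical of one of the two standard opposite parabolic subgroups of $K^\C$ with Levi factor $K_a^\C$. The map $(g,\eta)\mapsto g\exp(\pm i(\eta-a))R$ identifies $N$ equivariantly with $K^\C/R$. Along $K_a\times\fk_a^*$, the tangent space of $N$ is the $\omega$-orthogonal sum of two complex subspaces: the tangent space of $K_a^\C\simeq T^*K_a$, and the space of the $\xi_N$ with $\xi\perp\fk_a$.

On the first, the right choice of sign gives the standard K\"ahler structure of $T^*K_a$ \cite{GSt}. On the second, $\omega$ is $\langle\nu,[\cdot,\cdot]\rangle$ with $\nu\in\fk_a^*$ close to $a$. This form is of type $(1,1)$ because $\nu$ vanishes on the nilradicals. For the right choice of $R$ it is positive at $\nu=a$, hence nearby.
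\end{proof}

\begin{lemma}\label{l:open}
For any compatible almost complex structure and any $y\in\mu^{-1}(\Delta^\circ)$, the vectors $\xi_M^{1,0}(y)$, $\xi\in\fb$, span $T_y^{1,0}M$.
\end{lemma}

\begin{proof}
The space $\{\xi_M(y):\xi\in\fb\}$ has complex dimension $\dim\fb-\dim(\fb\cap\mathfrak h_\C)$, which is $n$ by \eqref{e:dim}. On it the form $-i\omega(\xi_M,\bar\xi_M)=-i\langle\mu(y),[\xi,\bar\xi]\rangle$ is nonnegative, since $\mu(y)$ is dominant. The form $-i\omega(w,\bar w)$ is negative definite on $T^{0,1}_yM$. So the two spaces meet only in $0$.
\end{proof}

\section{Prequantization and Toeplitz operators}\label{s:pre}

The bundle $\cL$ has curvature $-i\omega$. The Kostant--Souriau operators
\[
T^0(\xi)=\mu^\xi+\tfrac ik\nabla_{\xi_M}
\]
satisfy \eqref{e:rel}, and the $ikT^0(\xi)$ generate an action of the universal cover of $K$ on $\cL^k$. Replace $K$ by a finite cover $K_0\times(\text{torus})$, with $K_0$ simply connected and semisimple. The kernel of the universal covering then acts on $\cL$ by a constant character, which we remove by adding a central constant to $\mu$. We add the same constant to $T$. This translates $\Delta$ and leaves $\Lambda$ unchanged. So in proving Theorem~\ref{t:spec} we may assume that $K$ acts on $\cL$.

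The group $H$ acts on $\cL$ over $\mu^{-1}(\Delta^\circ)$ by a fixed character. Since $H\supset[K_\Delta,K_\Delta]$, this character extends to $K_\Delta$. We let $v$ be the weight of an extension. Then $v\in\fa$, because $v$ and the points of $\Delta$ agree on $\mathfrak h$.

\subsection*{Toeplitz operators}

Give $M$ the metric $\omega(\cdot,j\cdot)$ and let $\square_k=\nabla^*\nabla-nk$ on $\cL^k$. Its spectrum lies in $[-C,C]\cup[2k-C,\infty)$ \cite{GU,MM}. The space $\cH_k$ is the sum of the eigenspaces with eigenvalue in $[-C,C]$, and $\Pi$ is the orthogonal projector onto it. On an open set where $j$ is integrable, $\square_k=2\bar\partial^*\bar\partial$.

A \emph{Toeplitz operator} is a family $\Pi f(\cdot,k)\Pi+\Oi$ with $f(\cdot,k)\sim f_0+k^{-1}f_1+\cdots$ in $C^\infty(M)$. Its principal symbol is $f_0$. By \cite{ILMM}, these operators form an algebra, the principal symbol is multiplicative, $ik$ times a commutator has the Poisson bracket as principal symbol, and the norm tends to $\sup|f_0|$. Hence inverses of operators with nonvanishing principal symbol are Toeplitz, and so are square roots of self-adjoint operators with positive principal symbol.

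We need the following criterion. Say that a family of operators is \emph{of type $j$} if it satisfies two conditions.
\begin{itemize}
\item Its kernel is $\Oi$ at distance more than $k^{-\theta}$ from the diagonal, for every $\theta<1/2$.
\item In normal coordinates at $x$, with $\cL$ trivialized by radial parallel transport, its kernel at $(u/\sqrt k,u'/\sqrt k)$ has an expansion
\[
k^n\sum_{l\geq0}k^{-l/2}J_{l,x}(u,u')\,\cP_{j,x}(u,u').
\]
Here $\cP_{j,x}$ is the Gaussian Bergman kernel of $T_xM$, and $J_{l,x}$ is a polynomial with the parity of $l$ and degree $\cO(l+1)$, smooth in $x$. The remainders are as in Condition~A of \cite[\S3]{ILMM}.
\end{itemize}
By \cite[\S\S2--4]{ILMM}, $\Pi$ is of type $j$ with $J_0=1$, its expansion may be differentiated, and such expansions compose term by term. Moreover, a family $G=\Pi G\Pi$ of type $j$ is a Toeplitz operator with principal symbol $J_{0,x}(0,0)$.

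The next lemma is essentially known. See \cite{Ch} for the K\"ahler case and \cite{Io} for the calculus with two almost complex structures.

\begin{lemma}\label{l:change}
\begin{enumerate}
\item[(i)] For a vector field $X$, $k^{-1}\Pi\nabla_X\Pi$ is a Toeplitz operator with principal symbol $0$.
\item[(ii)] For two compatible structures $j_0,j_1$ there are unitary maps $\cH^0_k\to\cH^1_k$ which conjugate the Toeplitz algebras and preserve principal symbols. They are equivariant if $j_0$ and $j_1$ are invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
In the rescaled coordinates, $k^{-1}\nabla_X\sim\sum_{l\geq1}k^{-l/2}D_l$, where $D_l$ is a differential operator with polynomial coefficients and the parity of $l$. The criterion gives (i).

For (ii), the normal coordinates of the two metrics at $x$ agree to first order, and the two trivializations differ by a phase vanishing to third order. By Taylor's formula, the expansion of $\Pi_1$ keeps its form, including parity, in the coordinates and trivialization of $j_0$.

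Write $L^2(T_xM)=L^2(\R^n)\otimes L^2(\R^n)$, with covariant derivatives acting on the first factor and magnetic translations on the second. Then $\cP_{j_i}$ is the projector onto a unit Gaussian $\psi_i$, tensored with the identity. The operators whose kernel is a polynomial times $\cP_{j_i}$ are the sums of products $D\cP_{j_i}D'$, with $D,D'$ polynomial differential operators. So $\cP_{j_0}D\cP_{j_1}D'\cP_{j_0}$ is of this kind for $j_0$, and parities add. Also $\cP_{j_0}\cP_{j_1}\cP_{j_0}=c\,\cP_{j_0}$ with $c=|\langle\psi_0,\psi_1\rangle|^2>0$.

Thus $G(f)=\Pi_0\Pi_1f\Pi_1\Pi_0$ is of type $j_0$, and is a Toeplitz operator with principal symbol $cf$. The map $W=\Pi_1G(1)^{-1/2}:\cH_k^0\to\cH_k^1$ is an isometry. Exchanging $j_0$ and $j_1$ shows that the dimensions are equal, so $W$ is unitary. The operator $W^*\Pi_1f\Pi_1W=G(1)^{-1/2}G(f)G(1)^{-1/2}$ is Toeplitz with principal symbol $f$. By iteration and Borel summation, every Toeplitz operator for $j_0$ comes from one for $j_1$. The construction is natural, hence equivariant when both structures are invariant.
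\end{proof}

For invariant $j$, the group $K$ acts unitarily on $\cH_k$, and $T^0$ is a quantum system by (i). By (ii), quantum systems exist for every $j$.

\section{Quantum model}

In this section $j$ is invariant, and $V_\nu$ denotes the irreducible $K$-module with highest weight $\nu$. For projective spherical varieties the following decomposition goes back to Brion \cite{Br}.

\begin{prop}\label{p:dec}
As a $K$-module, $\cH_k=\bigoplus_{\lambda\in\Delta_k}V_{k\lambda}$.
\end{prop}

\begin{proof}
The odd kernel of the spin$^c$ Dirac operator vanishes, and orthogonal projection maps $\cH_k$ isomorphically onto the even kernel \cite[Theorem 1.1 and proof of Corollary 1.2]{MM}. So $\cH_k$ is the equivariant index. By \cite{MS}, the multiplicity of $V_{ka}$ in it is the Riemann--Roch number of the reduced space at $a$. It is zero unless $a\in\Delta$.

Let $a\in\Delta$ with $ka$ a weight, and use the local model at $x\in\mu^{-1}(a)$. The reduced space is a point. So the multiplicity is $1$ if the character $\theta$ of $S$ on $\cL_x^k\otimes e^{-ika}$ is trivial, and $0$ otherwise. The differential of $\theta$ is zero, so its image is finite.

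Consider $Y=K_a\times_S(\fq\times E)$, a Hamiltonian $K_a$-manifold whose neighbourhood of $K_ax$ is a cross-section of $M$. Since $\mu^{-1}(a)=K_ax$, we have $\mu_E^{-1}(0)=\{0\}$. Hence the momentum map of $Y$ is proper. Pick $y=[g,z]\in Y$ close to $K_ax$ with $\mu(y)\in\Delta^\circ$. Then $H=gS_zg^{-1}$, and $H$ acts on $\cL^k_y\otimes e^{-ika}$ through $\theta|_{S_z}$. By the definition of $v$, we have $a\in\Delta_k$ if and only if $\theta|_{S_z}$ is trivial.

It remains to show that $\theta$ is then trivial. The finite cover $Y'=K_a\times_{\ker\theta}(\fq\times E)$ of $Y$ is connected and has a proper momentum map. The orbit $K_ay$ is the full preimage in $Y$ of a coadjoint orbit, by properness and because $M$ is multiplicity free. So its preimage in $Y'$ is connected. That preimage is $K_a\times_{\ker\theta}(S/S_z)$, which has $|\theta(S)|$ components when $S_z\subset\ker\theta$.
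\end{proof}

By Schur's lemma, invariant operators on $\cH_k$ are scalar on each $V_{k\lambda}$, and they commute.

\begin{theorem}\label{t:eig}
An invariant Toeplitz operator with principal symbol $f_0$ acts on $V_{k\lambda}$ by $g(\lambda;k)+\Oi$, uniformly in $\lambda\in\Delta_k$. Here $g(\cdot;k)\sim g_0+k^{-1}g_1+\cdots$ in $C^\infty(\ft^*)$, and $g_0\circ m=f_0$.
\end{theorem}

This is a semiclassical counterpart of Knop's Harish-Chandra homomorphism \cite{Kn94}, whose elementary part reappears in Step 3. The idea of generating smooth invariants from algebraic invariants of a local model comes from \cite{Kn11}.

\begin{proof}
By a partition of unity, it suffices to treat $\lambda$ in a ball $B'\Subset B$ around a given $a\in\Delta$. By Lemma~\ref{l:change}(ii) we may replace $j$ by any invariant compatible structure. After shrinking $U$, we take one that agrees on $U$ with the complex structure of Lemma~\ref{l:kahler}.

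Let $s$ be a unit highest weight vector of $V_{k\lambda}$, and put $\langle f\rangle=\int_Mf|s|^2$. Averaging over $K$, we may write the operator as $\Pi f(\cdot,k)\Pi+\Oi$ with invariant coefficients. So it is enough to expand $\langle f\rangle$ for a fixed invariant $f$. We call a family of sections \emph{negligible} if it is $\Oi$ with all covariant derivatives, locally uniformly and uniformly in $\lambda$.

\step{1}{$s$ is localized and almost holomorphic}
By Schur's lemma and the choice of $s$,
\begin{equation}\label{e:s}
\square_ks=\varepsilon s,\quad|\varepsilon|\leq C,\qquad
(\mu^\xi-\lambda(\xi))s=-\tfrac ik\nabla_{\xi_M}s\quad(\xi\in\fb).
\end{equation}
By elliptic regularity, each derivative of $s$ is bounded by a power of $k$. By interpolation, the $\Oi$ bounds in $L^2$ below therefore imply negligibility.

Let $\chi,\chi'$ be cutoffs supported outside $m^{-1}(\overline{B'})$, with $\chi'=1$ on the support of $\chi$. The first equation gives $\|\chi\nabla s\|\leq Ck^{1/2}\|\chi's\|$. The functions $\mu^\xi-\lambda(\xi)$, $\xi\in\fb$, vanish simultaneously only where $\mu=\lambda$. So the second equation gives $\|\chi s\|\leq Ck^{-1/2}\|\chi's\|$. Iterating, $s$ is negligible outside $m^{-1}(\overline{B'})$.

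From now on $\chi$ is an invariant cutoff, compactly supported in $U$ and equal to $1$ near $m^{-1}(\overline{B'})$. The $(0,1)$-form $\beta=\bar\partial(\chi s)$ satisfies $2(\bar\partial\bar\partial^*+\bar\partial^*\bar\partial)\beta=\varepsilon\beta+\Oi$. On $(0,1)$-forms supported in a fixed compact subset of $U$, this Laplacian is at least $2k-C$, by the Bochner--Kodaira formula. Hence $\bar\partial s$ is negligible on $U$.

\step{2}{Invariant holomorphic operators}
A \emph{holomorphic operator} on $\cL^k$ is one given, in local holomorphic coordinates and frames, by a finite sum
\[
Q=\sum_\alpha b_\alpha(z;1/k)\,(k^{-1}\partial_z)^\alpha,
\]
with $b_\alpha$ holomorphic in $z$ and polynomial in $1/k$. It is determined by its action on local holomorphic sections, and the same formula defines it on smooth sections. If the frame of $\cL$ has squared norm $e^{-\phi}$, define the \emph{symbol} of $Q$ as $\sum b_\alpha(z;0)(\partial_z\phi)^\alpha$. Equivalently, its value at $y$ is
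\begin{equation}\label{e:symb}
\lim_{k\to\infty}\,(Qt^k/t^k)(y),
\end{equation}
for any local holomorphic section $t$ of $\cL$ with $t(y)\neq0$ and $\nabla t(y)=0$. The symbol is multiplicative. If the Hamiltonian flow of $u$ is holomorphic, then $\hat u=u+\frac ik\nabla_{X_u^{1,0}}$ is a holomorphic operator with symbol $u$.

We claim that \emph{each $\sigma_i$ is the symbol of a $K$-invariant holomorphic operator $Q_i$ on $U$}. The symplectic form of $N\times E$ has an invariant primitive, which defines an equivariant prequantum bundle $\tilde\cL$. Twist the action of $S$ on $\tilde\cL$ by its character on $\cL_x$. The reduced bundle $(\tilde\cL|_Z)/S$ and $\cL$ then have the same momentum map and the same character at $x$. Their quotient is a flat equivariant bundle with zero momentum map and trivial character at $x$. It is therefore trivial on a tubular neighbourhood of $Kx$, and we identify the two bundles.

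The components of $\eta-a$ and the linear functions on $E$ have holomorphic flows on $N\times E$, commuting with $K$. In the polynomial $\sigma_i$, replace each such variable $u$ by $\hat u$ and symmetrize. We obtain a $K\times S$-invariant holomorphic operator on $\tilde\cL^k$ with symbol $\sigma_i$.

Near a point of $Z$, the projection $Z\to U$ extends to a holomorphic submersion. The pullbacks of local holomorphic sections of $\cL^k$ are exactly the holomorphic sections annihilated by $\fs$ \cite{GS82}. So our operator descends to a $K$-invariant holomorphic operator $Q_i$ on $U$. If $\nabla t(y)=0$, the covariant derivative of the pullback of $t$, at a point of $Z$ above $y$, is of type $(1,0)$ and vanishes on $TZ$. It is then zero, because $TZ+jTZ$ is the whole tangent space. By \eqref{e:symb}, $Q_i$ has symbol $\sigma_i$.

\step{3}{A polynomial attached to $Q=Q_i$}
For $\xi\in\fb$ put $\hat\xi=\mu^\xi+\frac ik\nabla_{\xi_M^{1,0}}$. These holomorphic operators commute with $Q$. By Lemma~\ref{l:open}, there are $\xi_1,\dots,\xi_n\in\fb$ such that the holomorphic section $\delta=\xi_{1,M}^{1,0}\wedge\dots\wedge\xi_{n,M}^{1,0}$ is not identically zero on $U$. The set $\Omega=\{\delta\neq0\}$ is dense and connected. By induction on the order, we can write uniquely on $\Omega$
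\[
Q=\sum_\alpha c_\alpha(z;1/k)\,\hat\xi_1^{\alpha_1}\cdots\hat\xi_n^{\alpha_n}.
\]
The $c_\alpha$ are holomorphic, polynomial in $1/k$, and have poles of finite order along $\{\delta=0\}$. Set
\[
q(z;\lambda,\hbar)=\sum_\alpha c_\alpha(z;\hbar)\,\lambda(\xi_1)^{\alpha_1}\cdots\lambda(\xi_n)^{\alpha_n}.
\]
We claim that \emph{for $\lambda\in\fa$ this is independent of $z$, and that the resulting polynomial $q(\lambda,\hbar)$ satisfies $q(m(y),0)=\sigma_i(y)$ on $U$}.

Let $\lambda\in\Delta^\circ\cap B$ and $\mu(y)=\lambda$. For $k=1$, the operators $i(\hat\xi-\lambda(\xi))$ define an infinitesimal holomorphic action of $\fb$ on $\cL$. It is transitive on the base near $y$, by Lemma~\ref{l:open}. Its isotropy algebra at $y$ acts trivially on $\cL_y$, because $\mu^\xi(y)=\lambda(\xi)$. So the local orbit of a nonzero vector of $\cL_y$ is the graph of a holomorphic section $t$. It satisfies $\hat\xi t^k=\lambda(\xi)t^k$ for all $k$ and all $\xi\in\fb$, and $\nabla t(y)=0$.

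The section $Qt^k$ satisfies the same equations as $t^k$, so $Qt^k/t^k$ is constant near $y$. On $\Omega$ this quotient equals $q(z;\lambda,1/k)$. By analytic continuation, $q(\cdot;\lambda,1/k)$ is constant on $\Omega$. This extends to all $\lambda\in\fa$ and all $\hbar$, since the dependence on them is polynomial. Finally, \eqref{e:symb} gives $q(\lambda,0)=\sigma_i(y)$. The claim follows by invariance and density.

\step{4}{$s$ is a quasimode of $Q$}
By \eqref{e:s} and Step 1, $(\hat\xi-\lambda(\xi))s$ is negligible on $U$. Put $u=(Q-q(\lambda,1/k))s$. On $\Omega$,
\[
u=\sum_\alpha c_\alpha\bigl(\hat\xi_1^{\alpha_1}\cdots\hat\xi_n^{\alpha_n}-\lambda(\xi_1)^{\alpha_1}\cdots\lambda(\xi_n)^{\alpha_n}\bigr)s .
\]
So on a compact subset of $U$ we have $|\delta|^{l}|u|=\Oi$ for some fixed $l$. We also have $|u|\leq Ck^{C}$. Hence $|u|\leq|\delta|^{-l\theta}\,\Oi$ for each $\theta\in(0,1)$. A small negative power of a nonzero holomorphic function is locally integrable. Thus $u=\Oi$ in $L^1_{\rm loc}(U)$.

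\step{5}{Integration by parts and division}
The local formula
\[
\check Q=e^{-k\phi}Qe^{k\phi}=\sum_\alpha b_\alpha\,(\partial_z\phi+k^{-1}\partial_z)^\alpha
\]
defines a global invariant differential operator on functions on $U$, because $Q$ commutes with antiholomorphic functions. It is a polynomial in $1/k$ with constant term $\sigma_i$. Since $\bar\partial s$ is negligible, $\check Q|s|^2=(Qs,s)+\Oi$. Write $q_i^0(\lambda)=q(\lambda,0)$, and extend the polynomials $q$ from $\fa$ to $\ft^*$ by orthogonal projection. Then $q_i^0$ is real.

Let $h(y,\lambda)$ be smooth, invariant in $y$, and supported in a fixed compact subset of $U$. By Step 4, $\int h\,(\check Q-q(\lambda,1/k))|s|^2=\Oi$. Transposing $\check Q$, we get
\begin{equation}\label{e:ipp}
\bigl\langle(\sigma_i-q_i^0(\lambda))h\bigr\rangle=\sum_{l\geq1}k^{-l}\langle h_l\rangle+\Oi .
\end{equation}
The sum is finite, and the $h_l(y,\lambda)$ have the same properties as $h$.

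Now let $f(y,\lambda)$ be any function with these properties. By Schwarz's theorem, $f=G(\sigma(y),\lambda)$ with $G$ smooth. Taylor's formula gives
\[
\chi f=\chi\,G(q^0(\lambda),\lambda)+\sum_i(\sigma_i-q_i^0(\lambda))\,h^i(y,\lambda),
\]
with each $h^i$ as above. By Step 1 and \eqref{e:ipp},
\[
\langle f\rangle=G(q^0(\lambda),\lambda)+\sum_{l\geq1}k^{-l}\langle f_l\rangle+\Oi,
\]
where the $f_l$ are again of the same kind. Since $|\langle f_l\rangle|\leq\sup|f_l|$, iterating gives a complete expansion with coefficients smooth in $\lambda$.

For an invariant $f\in C^\infty(M)$, apply this to $\chi f$. By Step 3, the leading coefficient at $\lambda=m(y)\in B'$ is $f(y)$. Borel's lemma provides $g(\cdot;k)$.
\end{proof}

\section{Global quantum normal form}

\begin{theorem}\label{t:nf}
Let $T$ be a quantum system for any $j$, and let $\cH_k^0$ be the quantum space of an invariant structure. There are invertible maps $\Phi_k:\cH_k\to\cH_k^0$, conjugating the Toeplitz algebras and preserving principal symbols, such that
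\[
\Phi_kT(\xi)\Phi_k^{-1}=T^0(\xi)+k^{-1}C(\xi).
\]
Here $C$ is a linear map from $\fk$ to invariant Toeplitz operators, and it vanishes on $[\fk,\fk]$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:change} we may assume that $\cH_k=\cH_k^0$. Steps 1 and 2 follow the inductive scheme of \cite{CPV}.

\step{1}{The cohomological equation}
Write $\xi\cdot f=\{\mu^\xi,f\}$ for the infinitesimal action on functions, and put $(df)(\xi)=\xi\cdot f$. Let $\varrho:\fk\to C^\infty(M)$ be linear, with
\begin{equation}\label{e:coc}
\xi\cdot\varrho(\eta)-\eta\cdot\varrho(\xi)=\varrho([\xi,\eta]).
\end{equation}
For the natural action of $K$ on such maps, \eqref{e:coc} says that $\zeta\cdot\varrho=d(\varrho(\zeta))$. Hence
\[
\exp(\zeta)\cdot\varrho-\varrho=d\int_0^1\exp(t\zeta)\cdot(\varrho(\zeta))\,dt .
\]
Integrate in $\zeta$ against a compactly supported measure whose image under $\exp$ is Haar measure. We get $\varrho=\bar\varrho+db$ with $b\in C^\infty(M)$, where $\bar\varrho$ is an invariant solution of \eqref{e:coc}. Then $d(\bar\varrho(\zeta))=\zeta\cdot\bar\varrho=0$. So $\bar\varrho$ takes values in invariant functions, and by \eqref{e:coc} it vanishes on $[\fk,\fk]$.

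\step{2}{Normal form modulo $\Oi$}
Suppose that $T=T^1+k^{-l-1}R$ with $R$ Toeplitz and $T^1=T^0+k^{-1}C$, where $C$ is as in the statement. This holds for $l=0$ with $C=0$. Invariant operators commute, so $T^1$ satisfies \eqref{e:rel}. Subtracting the relations for $T$ and $T^1$ shows that the principal symbol $\varrho$ of $R$ satisfies \eqref{e:coc}.

Write $\varrho=\bar\varrho+db$. Conjugation by the invertible operator $\Pi\exp(ik^{-l}b)\Pi$ replaces $\varrho$ by $\bar\varrho$. Adding $k^{-l}\Pi\bar\varrho\Pi$ to $C$ gives the hypothesis for $l+1$. By Borel summation, after one conjugation by an invertible Toeplitz operator, $T=T^1+\Oi$.

\step{3}{Removing the remainder}
The restriction of $ikT$ to $[\fk,\fk]$ integrates to a representation $\rho'$ of $K_0$. Let $\rho$ be the unitary representation generated by $ikT^0$. By Duhamel's formula, $\rho'=\rho+\Oi$ uniformly on $K_0$. Conjugating by $\int_{K_0}\rho(g)\rho'(g)^{-1}dg=1+\Oi$, we may assume that $T=T^0$ on $[\fk,\fk]$.

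Let $\fz$ be the centre of $\fk$. The operators $T(z)$, $z\in\fz$, now commute with $K_0$. By Theorem~\ref{t:eig}, $T^1(z)$ acts on $V_{k\lambda}$ by $\langle\lambda+k^{-1}c(\lambda;k),z\rangle+\Oi$, with $c(\cdot;k)$ bounded in $C^1$. So within one $K_0$-isotypic component, the joint eigenvalues attached to different $\lambda$ are at distance at least $c_0/k$, for some $c_0>0$. There are only polynomially many $\lambda$. Hence for some unit vector $z_k\in\fz$, the eigenvalues of the normal operator $T^1(z_k)$ on each such component are separated by a fixed power of $1/k$.

Let $\pi_\lambda$ be the orthogonal projector onto $V_{k\lambda}$, and let $\pi'_\lambda$ be the corresponding Riesz projector of $T(z_k)$ on the isotypic component. Then $\pi'_\lambda=\pi_\lambda+\Oi$, and $\pi'_\lambda$ commutes with $K_0$ and with $T(\fz)$. After conjugating by $\sum\pi_\lambda\pi'_\lambda=1+\Oi$, each $T(z)$ preserves each $V_{k\lambda}$. It is scalar there by Schur's lemma, so it is invariant.
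\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:spec}]
Put $W_{k,\lambda}=\Phi_k^{-1}V_{k\lambda}$. These modules are irreducible, and they are pairwise inequivalent by the separation in Step 3. An operator $P$ commuting with $T$ is therefore scalar on each of them. So $\Phi_kP\Phi_k^{-1}$ is an invariant Toeplitz operator, and Theorem~\ref{t:eig} applies.
\end{proof}

\section{Isospectrality}

The map $p$ is injective on $\ft_+^*$, and it is an immersion on each open face of the chamber. So for $a\in\Delta^\circ$, $dp_a$ is injective on the direction of $\fa$. Let $g$ be as in Theorem~\ref{t:spec}, with $g_0=p$ on $\Delta$. Then $g(\cdot;k)\to p$ in $C^1(\Delta)$, and the mean value theorem gives the following.

\begin{lemma}\label{l:lin}
Let $a\in\Delta^\circ$ and $\lambda_k,\lambda_k'\in\Delta_k$. Suppose that $g(\lambda_k;k)\to p(a)$ and $g(\lambda_k';k)-g(\lambda_k;k)=\cO(1/k)$. Then $\lambda_k\to a$, the sequence $\gamma_k=k(\lambda_k'-\lambda_k)\in\Lambda$ is bounded, and
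\[
k\bigl(g(\lambda_k';k)-g(\lambda_k;k)\bigr)=dp_a(\gamma_k)+o(1).
\]
\end{lemma}

Given finite sets $\Sigma_k$ and points $\nu_k\in\Sigma_k$, let $\Gamma$ be the set of cluster points of sequences $k(\nu_k'-\nu_k)$ with $\nu_k'\in\Sigma_k$. It does not change if $\Sigma_k$ and $\nu_k$ are moved by $o(1/k)$. Below, $k$ runs through the sequence given in the hypotheses.

\begin{proof}[Proof of Theorem~\ref{t:iso}]
By Theorem~\ref{t:spec}, $\Sigma_k=\JS(P)$ converges to $p(\Delta)$. So $\Delta=\Delta'$. Take $a\in\Delta^\circ$ and $\nu_k\in\Sigma_k$ tending to $p(a)$. If $\lambda_k\in\Delta_k$ tends to $a$ and $\gamma\in\Lambda$, then $\lambda_k+\gamma/k\in\Delta_k$ for large $k$. With Lemma~\ref{l:lin} this gives $\Gamma=dp_a(\Lambda)$. Likewise $\Gamma=dp_a(\Lambda')$. Hence $\Lambda=\Lambda'$, and Theorem~\ref{t:knop} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:liou}]
By Lemma~\ref{l:change} we may assume $j$ invariant. Let $P_1,\dots,P_{r+d}$ be the given operators on $M$, and let $\Sigma_k$ be their joint spectrum. A bar denotes the first $r$ coordinates.

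\step{1}{The polytope}
For every $c$, the lowest eigenvalue of $\sum(P_i-c_i)^2$ tends to $\min|F-c|^2$. So $\Sigma_k\to F(M)$. Hence $F(M)=F'(M')$, and $\Delta=\Delta'$.

The rank of $dF$ never exceeds $n$, so a good fibre is a Liouville torus, and good values are open in $F(M)$. Choose $c$ good for both systems, with $\bar c=p(a)$ and $a\in\Delta^\circ$. Choose $\nu_k\in\Sigma_k$ tending to $c$. We show that $\bar\Gamma=\{\bar w:w\in\Gamma\}$ equals $dp_a(\Lambda)$. The same then holds for $\Lambda'$, and Theorem~\ref{t:knop} concludes the proof.

Let $\mathbb T=F^{-1}(c)$, and let $u_k$ be unit joint eigenvectors with eigenvalues tending to $c$. Any weak limit of $f\mapsto\langle\Pi f\Pi u_k,u_k\rangle$ is a probability measure on $\mathbb T$, invariant under the flows of $F$. So it is Haar measure. For $h\in C^\infty(\mathbb T)$, write $h*u_k=\Pi\tilde h\Pi u_k$, where $\tilde h$ extends $h$. Then $\|h*u_k\|\to\|h\|_{L^2(\mathbb T)}$, and the extension only matters up to $o(1)$.

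\step{2}{$dp_a(\Lambda)\subset\bar\Gamma$}
On $m^{-1}(a)$, the flows of $p\circ\mu$ generate the free action of $A$ that commutes with $K$ and extends the action on $\mu^{-1}(a)$. So $A$ is a subtorus of the translation group of $\mathbb T$, and any $\gamma\in\Lambda$ extends to a character of that group. This gives $h\in C^\infty(\mathbb T)$ with $|h|=1$ and $\{F_i,h\}=iw_ih$ for all $i$, where $w$ is real and $\bar w=dp_a(\gamma)$. If $u_k$ has eigenvalue $\nu_k$, then
\[
k(P_i-\nu_{k,i})(h*u_k)=k[P_i,\Pi\tilde h\Pi]u_k=w_i\,h*u_k+o(1).
\]
The $P_i$ are commuting and self-adjoint, so $\Sigma_k$ contains a point $\nu_k+w/k+o(1/k)$.

\step{3}{$\bar\Gamma\subset dp_a(\Lambda)$}
Let $k(\nu_k'-\nu_k)\to w$ along a subsequence, and let $u_k,u_k'$ be unit eigenvectors for $\nu_k,\nu_k'$. Let $t\in\R^r$ satisfy $t\cdot dp_a(\Lambda)\subset2\pi\Z$. By duality it suffices to prove that $e^{it\cdot\bar w}=1$.

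Put $P^0=\Pi(p\circ\mu)\Pi$ and $D_k=k\,t\cdot(P^0-\bar\nu_k)$. Let $\varrho$ be the principal symbol of $R=k\,t\cdot(\bar P-P^0)$. Since $D_ku_k=-Ru_k$,
\[
iD_k(h*u_k)=\bigl(\{t\cdot p\circ\mu,h\}-i\varrho h\bigr)*u_k+o(1).
\]
Solve $\partial_\tau h_\tau=\{t\cdot p\circ\mu,h_\tau\}-i\varrho h_\tau$ on $\mathbb T$, with $h_0=1$. The derivative in $\tau$ of $e^{-i\tau D_k}(h_\tau*u_k)$ is $o(1)$, uniformly on $[0,1]$. So $e^{iD_k}u_k=h_1*u_k+o(1)$. The same argument applies to $\nu_k'$ and $u_k'$, with the same function $h_1$. Therefore
\begin{equation}\label{e:two}
\langle e^{iD_k}u_k,u_k\rangle\to\int_{\mathbb T}h_1,\qquad
e^{-it\cdot\bar w}\langle e^{iD_k}u_k',u_k'\rangle\to\int_{\mathbb T}h_1 .
\end{equation}

On the other hand, $(P^0-\bar\nu_k)u=\cO(1/k)$ for $u=u_k$ and $u=u_k'$. Let $g$ be given by Theorem~\ref{t:eig} for $P^0$, and let $L$ be large. Up to an error $\cO(1/L)$, both vectors lie in the sum of the $V_{k\lambda}$ with $|g(\lambda;k)-\bar\nu_k|\leq L/k$. By Lemma~\ref{l:lin} and the choice of $t$, the operator $e^{iD_k}$ on this sum is a scalar of modulus one, up to $o(1)$. Now \eqref{e:two} gives $|e^{it\cdot\bar w}-1|=\cO(1/L)$. Let $L\to\infty$.
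\end{proof}

\section{Counterexamples}

We prove Theorem~\ref{t:sharp}. For $SO(3)$, identify the weights with $\Z$, so that $\dim V_l=2l+1$, and take $p=|\cdot|^2$. For $q\in\{1,2\}$ and an integer $a\geq1$, let
\[
M_{q,a}=SO(3)\times_{SO(2)}S^2
\]
be the Hirzebruch surface symplectically induced from a sphere which $SO(2)$ rotates at speed $q$, with momentum image $[a,a+4]$. It is multiplicity free and equivariantly prequantizable, with $\Delta=[a,a+4]$ and $\Lambda=q\Z$. By Proposition~\ref{p:dec}, its quantum space is the sum of the $V_l$ with $l=ka,\,ka+q,\dots,k(a+4)$.

\begin{proof}[Proof of (i)]
The manifolds $M_{1,1}$ and $M_{2,1}$ have different principal isotropy groups. Their Casimir spectra are both within $\cO(1/k)$ of $[1,25]$.
\end{proof}

\begin{proof}[Proof of (ii)]
Let $O_q$ be the coadjoint orbit of radius $q$, whose quantum space is $V_{kq}$. The quantum space of $M_{q,a}\times O_q$ has an orthonormal basis of weight vectors indexed by $(l,b,b')$, with $l$ as above, $|b|\leq l$ and $|b'|\leq kq$. For both values of $q$ its dimension is
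\[
d_{k,a}=(4k+1)(2k+1)\bigl(k(2a+4)+1\bigr).
\]
Number the basis lexicographically from $0$ to $d_{k,a}-1$. The number of $(l,b,b')$ is
\[
\mathcal N=(2kq+1)\Bigl(\frac{(l-ka)(l+ka+1-q)}{q}+l+b\Bigr)+b'+kq .
\]
The diagonal operators $b/k$ and $b'/k$ are Kostant--Souriau operators. The operator $l/k$ is also Toeplitz, since $(l+\frac12)/k$ is the square root of the Casimir operator plus $1/(4k^2)$, and $a>0$. So $a^2+\mathcal N/(2k^3)$ is a self-adjoint Toeplitz operator. Its principal symbol is the function $|\mu|^2$ of the factor $M_{q,a}$. Its spectrum is simple and equals
\[
a^2+(2k^3)^{-1}\{0,1,\dots,d_{k,a}-1\},
\]
which does not depend on $q$. Now let $SO(3)^4$ act on
\[
M=M_{1,1}\times M_{2,2}\times O_1\times O_2,\qquad
M'=M_{2,1}\times M_{1,2}\times O_1\times O_2 .
\]
On each manifold, define $P_1$ and $P_2$ by the above construction, pairing each factor $M_{q,a}$ with $O_q$. Put $P_3=1$ and $P_4=4$. These operators commute and quantize the four Casimirs. Their joint spectra are simple and equal. But $\Lambda=\Z\times2\Z$, whereas $\Lambda'=2\Z\times\Z$.
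\end{proof}

\begin{proof}[Proof of (iii)]
Put $\varphi_{a,b}(x)=1+\frac12(\min(x,a)+\min(x,b))$. Over $0\leq x\leq10$, consider the polygons
\[
D=\{-\varphi_{4,8}\leq y\leq\varphi_{2,6}\},\qquad D'=\{-\varphi_{4,6}\leq y\leq\varphi_{2,8}\}.
\]
They are Delzant polygons with integral vertices. On the toric surfaces of $2\pi D$ and $2\pi D'$, keep only the circle action generated by the first coordinate. The multiplicity of its $l$-th weight in $\cH_k$ is the number of lattice points of $kD$, respectively $kD'$, on the line $x=l$.

For even $a,b$, the number $k\varphi_{a,b}(l/k)$ is an integer unless $l$ is odd and $a<l/k<b$, in which case it is a half-integer. We have $\varphi_{2,6}+\varphi_{4,8}=\varphi_{2,8}+\varphi_{4,6}$. For odd $l$ we also have $\mathbf 1_{(2,6)}+\mathbf 1_{(4,8)}=\mathbf 1_{(2,8)}+\mathbf 1_{(4,6)}$ at $l/k$. So the multiplicities agree for all $k$ and $l$.

The spheres with generic stabilizer $\Z/2$ correspond to the edges of slope $\pm\frac12$. Their momentum images are invariants of the action (cf.\ \cite{Ka}). Up to the factor $2\pi$, they are $[2,6]$ and $[4,8]$ for $D$, and $[2,8]$ and $[4,6]$ for $D'$.
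\end{proof}

\section{Final remarks}

In Theorem~\ref{t:sharp}(ii), the lower order terms spread each irreducible component over a whole cell of the lattice, and this hides $\Lambda$. The hypotheses of Theorems~\ref{t:iso} and~\ref{t:liou} are two ways of preventing it. We do not know whether the connectedness of generic fibres can be dropped from Theorem~\ref{t:liou}. We have not treated the metaplectic correction, for which \cite{CPV} also computes $g_1$ in the toric case.

\begin{thebibliography}{99}\small
\bibitem{Br} M. Brion, Sur l'image de l'application moment, Lecture Notes in Math. 1296 (1987).
\bibitem{Ch} L. Charles, Semi-classical properties of geometric quantization with metaplectic correction, \emph{Comm. Math. Phys.} 270 (2007).
\bibitem{CPV} L. Charles, \'A. Pelayo, S. V\~u Ng\d{o}c, Isospectrality for quantum toric integrable systems, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 46 (2013); arXiv:1111.5985.
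\bibitem{GSt} V. Guillemin, M. Stenzel, Grauert tubes and the homogeneous Monge--Amp\`ere equation, \emph{J. Differential Geom.} 34 (1991).
\bibitem{GS82} V. Guillemin, S. Sternberg, Geometric quantization and multiplicities of group representations, \emph{Invent. Math.} 67 (1982).
\bibitem{GS83} V. Guillemin, S. Sternberg, On collective complete integrability according to the method of Thimm, \emph{Ergodic Theory Dynam. Systems} 3 (1983).
\bibitem{GS84} V. Guillemin, S. Sternberg, Multiplicity-free spaces, \emph{J. Differential Geom.} 19 (1984).
\bibitem{GSbook} V. Guillemin, S. Sternberg, \emph{Symplectic techniques in physics}, Cambridge University Press, 1984.
\bibitem{GU} V. Guillemin, A. Uribe, The Laplace operator on the $n$-th tensor power of a line bundle, \emph{Asymptotic Anal.} 1 (1988).
\bibitem{GUW} V. Guillemin, A. Uribe, Z. Wang, Spectral properties of semi-classical Toeplitz operators, arXiv:1706.04103.
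\bibitem{GW} V. Guillemin, Z. Wang, Inverse spectral results for non-abelian group actions, arXiv:2001.08305.
\bibitem{Io} L. Ioos, Geometric quantization of symplectic maps and Witten's asymptotic conjecture, \emph{Adv. Math.} 387 (2021); arXiv:1810.03589.
\bibitem{IKP} L. Ioos, D. Kazhdan, L. Polterovich, Almost representations of algebras and quantization, arXiv:2005.11693.
\bibitem{ILMM} L. Ioos, W. Lu, X. Ma, G. Marinescu, Berezin--Toeplitz quantization for eigenstates of the Bochner Laplacian on symplectic manifolds, \emph{J. Geom. Anal.} 30 (2020); arXiv:1703.06420.
\bibitem{Ka} Y. Karshon, Periodic Hamiltonian flows on four dimensional manifolds, \emph{Mem. Amer. Math. Soc.} 141 (1999).
\bibitem{Kn94} F. Knop, A Harish-Chandra homomorphism for reductive group actions, \emph{Ann. of Math.} 140 (1994).
\bibitem{Kn11} F. Knop, Automorphisms of multiplicity free Hamiltonian manifolds, \emph{J. Amer. Math. Soc.} 24 (2011); arXiv:1002.4256.
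\bibitem{LV} Y. Le Floch, S. V\~u Ng\d{o}c, The inverse spectral problem for quantum semitoric systems, arXiv:2104.06704.
\bibitem{LMTW} E. Lerman, E. Meinrenken, S. Tolman, C. Woodward, Non-abelian convexity by symplectic cuts, \emph{Topology} 37 (1998).
\bibitem{Lo} I. Losev, Proof of the Knop conjecture, \emph{Ann. Inst. Fourier} 59 (2009).
\bibitem{MM} X. Ma, G. Marinescu, The spin$^c$ Dirac operator on high tensor powers of a line bundle, \emph{Math. Z.} 240 (2002).
\bibitem{MS} E. Meinrenken, R. Sjamaar, Singular reduction and quantization, \emph{Topology} 38 (1999).
\bibitem{PPV} \'A. Pelayo, L. Polterovich, S. V\~u Ng\d{o}c, Semiclassical quantization and spectral limits of $\hbar$-pseudodifferential and Berezin--Toeplitz operators, \emph{Proc. London Math. Soc.} 109 (2014).
\bibitem{Sc} G. Schwarz, Smooth functions invariant under the action of a compact Lie group, \emph{Topology} 14 (1975).
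\bibitem{Wo} C. Woodward, Multiplicity-free Hamiltonian actions need not be K\"ahler, \emph{Invent. Math.} 131 (1998).
\end{thebibliography}

\end{document}
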